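\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Hy}{\mathbf H}
\newcommand{\cart}{\operatorname{Cart}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PO}{\mathrm{PO}}

\title{Logarithmic energy and length rigidity of complex hyperbolic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An irreducible representation in a complex hyperbolic space of any dimension is determined by its displacement and the Cartan invariants of all triples of attracting points. We replace the second datum by one intertwining operator, or by one bounded cohomology class. For lattices in $\PO(1,n)$, $n\geq3$, and in $\PU(1,n)$, $n\geq2$, and for multiples of their standard displacement, we remove it altogether. For lattices in $\mathrm{PSL}_2(\R)$ we show that no finite number of Cartan invariants suffices.
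\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper concerns marked length spectrum rigidity for actions on complex hyperbolic spaces of arbitrary dimension. A \emph{representation} is a homomorphism $\rho$ from a group to the holomorphic isometry group of such a space. Its \emph{displacement} is the function $\ell_\rho(g)=\inf_x d(x,\rho(g)x)$.

In finite dimension, Kim \cite{Kim} proved that the displacement determines an irreducible representation up to isometry. The same holds for real hyperbolic spaces of any dimension (see Duchesne \& Simon \cite[Proposition 4.23]{DS} and \cite{RS}). Monod \cite{Monod} observed that it fails in $\Hy^\infty_\C$. Ruiz Stolowicz \cite[Theorem 2.3.6]{RS} then proved that two irreducible representations are holomorphically conjugate if they have the same displacement and the same Cartan invariant on \emph{every} triple of attracting points. We study how much of this last hypothesis is needed. The first result holds for all groups.

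\begin{teoA}
Let $\ell$ be the displacement of a non-elementary representation of a group $G$. There is an orthogonal representation $\pi_\ell$ of $G$, depending only on $\ell$, such that every irreducible representation $\tau$ with displacement $t\ell$, $t>0$, defines a bounded skew-adjoint operator $J_\tau$ commuting with $\pi_\ell$. For irreducible $\tau,\tau'$ with displacement $t\ell$, the following are equivalent.
\begin{enumerate}
\item $\tau$ and $\tau'$ are conjugate by a holomorphic isometry.
\item $J_\tau=J_{\tau'}$.
\item $\tau$ and $\tau'$ have the same bounded K\"ahler class in $\mathrm H^2_b(G,\R)$.
\end{enumerate}
If the bounded skew-adjoint operators commuting with $\pi_\ell$ form a space of finite dimension $r$, then these conditions follow from the equality of the Cartan invariants of at most $r$ triples of attracting points, chosen in terms of $\ell$ alone. If $r=0$, they always hold.
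\end{teoA}

The basic examples in infinite dimension are the exotic representations of Monod \& Py \cite{MP} and of Monod \cite{Monod}, which multiply the displacement of a rank one group by a constant. For a non-elementary subgroup $\Gamma$ of $\PO(1,n)$ or $\PU(1,n)$, let $\mathcal R(\Gamma,t)$ be the set of holomorphic conjugacy classes of irreducible representations of $\Gamma$ whose displacement is $t$ times that of the inclusion.

\begin{teoB}
\leavevmode
\begin{enumerate}
\item Let $n\geq 2$, possibly infinite, and let $\Gamma<\PU(1,n)$ be non-elementary with limit set $\partial\Hy^n_\C$. For $0<t\leq1$, the set $\mathcal R(\Gamma,t)$ has exactly two elements, and an anti-holomorphic isometry exchanges them. For $t>1$ it is empty.
\item Let $3\leq n<\infty$ and let $\Gamma<\PO(1,n)$ be discrete with $\sum_{\gamma\in\Gamma}e^{-(n-1)d(x,\gamma x)}=\infty$. For $0<t\leq1$, the set $\mathcal R(\Gamma,t)$ has exactly one element. For $t>1$ it is empty.
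\item Let $\Gamma<\PU(1,1)$ be discrete with limit set $\partial\Hy^1_\C$, and let $0<t<2$. For every $q$ and every finite set of triples of attracting points, $\mathcal R(\Gamma,t)$ contains a $q$-parameter family of distinct classes whose Cartan invariants all vanish on those triples. The set $\mathcal R(\Gamma,2)$ has one element, and $\mathcal R(\Gamma,t)$ is empty for $t>2$.
\end{enumerate}
\end{teoB}

All lattices in these Lie groups satisfy the respective hypotheses. Lattices in the remaining simple groups of rank one have property (T), so they have no non-elementary representations \cite{FH}. Thus, for multiples of the standard displacement of a rank one lattice, Kim's theorem holds in infinite dimension exactly when the ambient group is not locally isomorphic to $\mathrm{PSL}_2(\R)$. In cases 1 and 2 every such representation extends to the ambient group. In case 3 there are families of arbitrarily large dimension, whereas $\PU(1,1)$ itself has a one-parameter family for each $t<2$ \cite[Theorem 3.2.2]{RS}.

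Case 1 comes from a statement in which no group appears. A map between boundaries is \emph{$t$-M\"obius} if it raises metric cross-ratios to the power $t$.

\begin{teoC}
Let $n\geq2$, possibly infinite, and let $f:\partial\Hy^n_\C\to\partial\Hy^m_\C$ be $t$-M\"obius, with $m$ arbitrary. Then $t\leq1$, and either $f$ multiplies all Cartan invariants by $t$, or it multiplies all of them by $-t$.
\end{teoC}

For $t=1$ this follows from Bourdon's theorem \cite{Bourdon}. Wang \& Yang \cite[Theorem 1.1]{WY} recently obtained this conclusion under the assumption that the Cartan invariant is multiplied by some constant; an analogue for interior kernels is \cite[Theorem 1.19]{Monod}. They deduced the classification of the continuous irreducible representations of $\PU(1,n)$, $n\geq2$, which corresponds to $\Gamma=\PU(1,n)$ in Theorem B. That assumption comes from equivariance under the whole Lie group, and it is not available for a lattice.

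Our main tool is the logarithm of the Hermitian form. Its positivity goes back to Faraut \& Harzallah \cite{FH}. On the limit set, its real part depends only on the displacement, while its imaginary part records the Cartan invariant. Positivity bounds the second by the first. Condition 3 in Theorem A is modelled on the theorem of Burger \& Iozzi \cite{BI} that the bounded K\"ahler class determines a Zariski dense representation in $\mathrm{SU}(p,q)$, $p\neq q$. The number $r$ is only an upper bound: we do not obtain a necessary and sufficient condition for an arbitrary displacement function to determine its representation.

Section 1 fixes conventions and proves the form of the boundary correspondence of \cite{RS} that we need. Section 2 introduces the logarithmic energy and proves Theorem A. Section 3 treats the three cases of Theorem B, the first together with Theorem C.

\section{Preliminaries}

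The results of this section are known in substance. Short proofs are given for those on M\"obius maps.

\subsection{Hyperbolic spaces}

Let $N$ be a complex Hilbert space and let $B(a\oplus u,b\oplus v)=a\bar b-\langle u,v\rangle$ on $\C\oplus N$. We identify the hyperbolic space $\Hy(N)$ with the open unit ball of $N$, and $\partial\Hy(N)$ with the unit sphere. Write
\[
\hat x=1\oplus x,\qquad k(x,y)=B(\hat x,\hat y)=1-\langle x,y\rangle,\qquad \cosh d(x,y)=\frac{|k(x,y)|}{\sqrt{k(x,x)k(y,y)}} .
\]
The function $|k|^{1/2}$ satisfies the triangle inequality on the closed ball \cite[5.1.2]{Rudin}. On the sphere it is a complete metric, proportional to a Bourdon metric. A subset of the sphere is \emph{total} if its lifts span a dense subspace of $\C\oplus N$. The space $\Hy^n_\R$ is the set of real points of $\Hy^n_\C$, and on its boundary $k(x,y)=|x-y|^2/2$.

For distinct boundary points, $\re k(x,y)>0$. Put $\theta(x,y)=\Arg k(x,y)\in(-\frac\pi2,\frac\pi2)$ and $\theta(x,x)=0$. The Cartan invariant is
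\[
\cart(x,y,z)=\theta(x,y)+\theta(y,z)+\theta(z,x).
\]
Indeed, the usual invariant lies in $[-\frac\pi2,\frac\pi2]$ and is congruent to this sum modulo $2\pi$. It is an alternating cocycle, continuous on triples of distinct points. Holomorphic isometries preserve it and anti-holomorphic ones change its sign. The \emph{bounded K\"ahler class} of a representation $\tau$ is, up to normalisation, the class of $(g,h)\mapsto\cart(\xi,\tau(g)\xi,\tau(gh)\xi)$. It does not depend on the boundary point $\xi$.

A holomorphic isometry $g$ has a $B$-unitary lift $\tilde g$, and
\begin{equation}\label{jac}
|k(gx,gy)|=\frac{|k(x,y)|}{j_g(x)j_g(y)},\qquad j_g(x)=|B(\tilde g\hat x,\hat 0)|=|k(x,g^{-1}0)|\cosh d(0,g0).
\end{equation}
Since $\|\tilde g\|=e^{d(0,g0)}$ and $\ell(g)=\lim d(0,g^n0)/n$, the spectral radius of $\tilde g$ is $e^{\ell(g)}$. If $g$ is hyperbolic, with attracting and repelling points $g_\pm$, then for a suitable lift
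\begin{equation}\label{proj}
e^{-n\ell(g)}\tilde g^{\,n}\longrightarrow \frac{B(\,\cdot\,,\hat g_-)}{k(g_+,g_-)}\,\hat g_+
\end{equation}
in norm. We use the following standard fact. If $T_n\to T$ in norm and $T$ has rank one, then the spectral radius of $T_n$ tends to $|\operatorname{tr}T|$. If moreover $\operatorname{tr}T\neq0$, then $T_n$ eventually has a simple dominant eigenvalue, whose eigenline tends to the image of $T$.

A representation $\rho$ is \emph{non-elementary} if it has no finite orbit in the closed ball. Its image then contains two hyperbolic isometries without a common fixed point. Its limit set $\Lambda_\rho$ is the smallest non-empty closed invariant subset of the boundary. It is perfect, and attracting points are dense in it \cite[Chapters 6 and 7]{DSU}. A non-elementary $\rho$ is \emph{irreducible} if it preserves no proper complex hyperbolic subspace, that is, if $\Lambda_\rho$ is total.

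\subsection{M\"obius maps}

Let $X\subset\partial\Hy(N)$ be infinite and let $t>0$. A map $f:X\to\partial\Hy(N')$ is \emph{$t$-M\"obius} if, for some $u:X\to\R$,
\begin{equation}\label{mob}
|k(fx,fy)|=e^{u(x)+u(y)}|k(x,y)|^t\qquad(x,y\in X).
\end{equation}
Equivalently, $f$ is injective and raises each cross-ratio $|k(x,y)k(z,w)|/|k(x,w)k(z,y)|$ to the power $t$. To recover $u$ from this property, put $\phi(x,y)=\log|k(fx,fy)|-t\log|k(x,y)|$ and $2u(x)=\phi(x,y)+\phi(x,z)-\phi(y,z)$, which is independent of $y$ and $z$.

Fix $y_1\neq y_2$ in $X$. Both $\max_i|k(x,y_i)|$ and $\max_i|k(fx,fy_i)|$ are bounded above and away from $0$, so $u$ is bounded. Hence $f$ is a bi-H\"older homeomorphism onto its image. We write
\[
\theta_f(x,y)=\theta(fx,fy),\qquad c_f(x,y,z)=\cart(fx,fy,fz).
\]
Shrinking the target, we can always arrange that the image of $f$ is total.

The next two lemmas correspond to Theorem 2.2.3, Corollary 2.2.4 and Proposition 3.1.5 in \cite{RS}. The passage from lengths to cross-ratios is due to Otal \cite{Otal} and Kim \cite{Kim}.

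\begin{lem}\label{gram}
Let $f,f'$ be $t$-M\"obius maps on $X$ with total images. If $c_f=c_{f'}$, there is a unique holomorphic isometry $A$ with $f'=A\circ f$.
\end{lem}
\begin{proof}
Fix $z\in X$ and put $b(x)=\theta_{f'}(x,z)-\theta_f(x,z)$. Then $\theta_{f'}(x,y)-\theta_f(x,y)=b(x)-b(y)$. So the families $e^{u'(x)-u(x)+ib(x)}\widehat{fx}$ and $\widehat{f'x}$ have the same Gram matrix for $B$. As $B$ is non-degenerate on their dense spans, we get a $B$-preserving bijection between the spans. The first span contains a vector $e$ with $B(e,e)=1$, and for any such vector $2|B(v,e)|^2-B(v,v)$ is the square of an equivalent Hilbert norm. Hence the bijection extends to the closures.

If a $B$-unitary map has each $\widehat{fx}$ as an eigenvector, the eigenvalues satisfy $\lambda_x\bar\lambda_y=1$ for $x\ne y$. So they are all equal, which gives uniqueness.
\end{proof}

\begin{lem}\label{boundary}
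Let $\rho$ be a non-elementary representation of $G$.
\begin{enumerate}
\item If $\tau$ is non-elementary and $\ell_\tau=t\ell_\rho$, there is an equivariant $t$-M\"obius bijection $f_\tau:\Lambda_\rho\to\Lambda_\tau$. It sends $\rho(g)_+$ to $\tau(g)_+$ whenever $\rho(g)$ is hyperbolic.
\item If $f$ is a $t$-M\"obius map on $\Lambda_\rho$ with total image and $c_f$ is $G$-invariant, then $f=f_\tau$ for an irreducible $\tau$ with $\ell_\tau=t\ell_\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
For 1, fix $a\in G$ with $\ell_\rho(a)>0$. Put $x_g=\rho(g)\rho(a)_+$ and $y_h=\rho(h)\rho(a)_-$, and define $x'_g,y'_h$ in the same way from $\tau$. By \eqref{proj},
\[
\lim_{n\to\infty} e^{\ell_\rho(a^nh^{-1}g)-n\ell_\rho(a)}=\frac{j_{\rho(g)}(x_e)\,j_{\rho(h)}(y_e)}{|k(x_e,y_e)|}\,|k(x_g,y_h)| .
\]
Therefore $|k(x'_g,y'_h)|=\alpha_g\beta_h|k(x_g,y_h)|^t$ with $\alpha_g,\beta_h>0$. As for $u$ above, $\log\alpha$ and $\log\beta$ are bounded.

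Apply the triangle inequality through $y'_h$ and let $y_h\to x_g$. This gives $|k(x'_g,x'_{g'})|\leq C|k(x_g,x_{g'})|^t$, and the reverse bound follows by symmetry. So $x_g\mapsto x'_g$ extends to an equivariant homeomorphism $f_\tau$ between the limit sets. Letting $x_g\to y_h$ shows that $f_\tau(y_h)=y'_h$. The cross-ratio identity holds for the quadruples $(x_g,y_h,x_{g'},y_{h'})$, hence everywhere by density. The last assertion follows by iterating $g$.

For 2, apply Lemma \ref{gram} to $f$ and $f\circ\rho(g)$. This defines a representation $\tau$ for which $f$ is equivariant. By \eqref{jac} and \eqref{mob}, with $y\to x$, we have $j_{\tau(g)}(fx)\asymp j_{\rho(g)}(x)^t$ uniformly in $g$ and $x$. The supremum of $j_g$ over a fixed set with at least two points is comparable to $\cosh d(0,g0)$. Hence
\[
d(0,\tau(g)0)=t\,d(0,\rho(g)0)+O(1),
\]
and $\ell_\tau=t\ell_\rho$. A hyperbolic $\tau(g)$ has fixed points $f(\rho(g)_\pm)$, so $\tau$ is non-elementary. The set $f(\Lambda_\rho)$ is closed and minimal, so it is $\Lambda_\tau$.
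\end{proof}

Write $c_\tau=c_{f_\tau}$. The two lemmas give the following restatement of the results of \cite{RS}.

\begin{cor}\label{dictionary}
The map $\tau\mapsto c_\tau$ is a bijection from the holomorphic conjugacy classes of irreducible representations with displacement $t\ell_\rho$ onto the $G$-invariant cocycles of the form $c_f$, with $f$ a $t$-M\"obius map on $\Lambda_\rho$.
\end{cor}

Finally, for $0<t\leq1$ we have $(1-w)^t=1-\sum_{j\geq1}a_jw^j$ with $a_j\geq0$ and $\sum a_j=1$. As in \cite{Monod}, the map
\begin{equation}\label{power}
f_t(x)=\bigoplus_{j\geq1}\sqrt{a_j}\,x^{\otimes j}
\end{equation}
satisfies $k(f_tx,f_ty)=k(x,y)^t$. Thus $f_t$ is $t$-M\"obius and $c_{f_t}=t\cart$.

\section{The logarithmic kernel and hyperbolic representations}

We first attach a real Hilbert space to a subset of the boundary, using only its metric cross-ratio. We then read the Cartan invariant as an operator on that space.

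\subsection{Measures of finite energy}

For $X\subset\partial\Hy(N)$, let $\mathcal M(X)$ be the set of finite real Borel measures $\mu$ with compact support in $X$ such that $\log|k|\in L^1(|\mu|\otimes|\mu|)$. Let $\mathcal M_0(X)$ consist of those of total mass $0$. Put $m_j(\mu)=\int x^{\otimes j}d\mu(x)\in N^{\otimes j}$.

\begin{lem}\label{energy}
The set $\mathcal M(X)$ is a vector space, and for $\mu,\nu\in\mathcal M(X)$,
\[
Q(\mu,\nu):=-\iint\log k(x,y)\,d\mu(x)d\nu(y)=\sum_{j\geq1}\frac1j\langle m_j(\mu),m_j(\nu)\rangle .
\]
Both sides converge absolutely.
\end{lem}
\begin{proof}
For $\frac12\leq r<1$ put $k_r=1-r\langle x,y\rangle$. Then $r|k|\leq|k_r|\leq2$, and
\[
-\iint\log k_r\,d\mu\,d\nu=\sum_{j\geq1}\frac{r^j}j\langle m_j(\mu),m_j(\nu)\rangle .
\]
By dominated convergence, $\sum\|m_j(\mu)\|^2/j<\infty$ for every $\mu\in\mathcal M(X)$. Apply this to $|\mu|$ and $|\nu|$. The Cauchy--Schwarz inequality and Fatou's lemma then give $\log|k|\in L^1(|\mu|\otimes|\nu|)$. So $\mathcal M(X)$ is a vector space, and we may let $r\to1$.
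\end{proof}

Let $E(X)$ be the real Hilbert space obtained from $\mathcal M_0(X)$ and the form
\[
(\mu,\nu)=\re Q(\mu,\nu)=-\iint\log|k|\,d\mu\,d\nu
\]
by dividing out the null vectors and completing.

\begin{prop}\label{operator}
Let $f$ be a $t$-M\"obius map on $X$. Then $(f_*\mu,f_*\nu)=t(\mu,\nu)$ on $\mathcal M_0(X)$. Moreover, there is a skew-adjoint operator $J_f$ on $E(X)$, of norm at most $t$, such that
\begin{equation}\label{J}
(J_f\mu,\nu)=\iint c_f(x,y,z)\,d\mu(x)d\nu(y)\qquad(\mu,\nu\in\mathcal M_0(X),\ z\in X).
\end{equation}
\end{prop}
\begin{proof}
A bounded function of one variable integrates to $0$ against $\mu\otimes\nu$. So the first claim follows from \eqref{mob}, and the integral in \eqref{J} equals
\[
\iint\theta_f\,d\mu\,d\nu=-\im Q(f_*\mu,f_*\nu).
\]
This form is antisymmetric. By Lemma \ref{energy},
\[
|Q(f_*\mu,f_*\nu)|^2\leq Q(f_*\mu,f_*\mu)\,Q(f_*\nu,f_*\nu)=t^2\|\mu\|^2\|\nu\|^2.\qedhere
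\]
\end{proof}

The space $E(X)$ may be trivial, for example when $X$ is countable. For limit sets it is large enough to recover $c_f$.

\begin{lem}\label{thick}
If $\rho$ is non-elementary, every non-empty open subset of $\Lambda_\rho$ carries a probability measure in $\mathcal M(\Lambda_\rho)$.
\end{lem}
\begin{proof}
Take hyperbolic $g_1,g_2\in\rho(G)$ without a common fixed point. Let $U_1,U_2\subset\Lambda_\rho$ be closed balls around their attracting points, at positive distance from each other and from the repelling points. By \eqref{jac}, after passing to powers, $g_i$ maps $U_1\cup U_2$ into $U_i$ as a strict contraction.

The limits of the compositions $g_{i_1}g_{i_2}\cdots$ define a continuous map $\{1,2\}^{\mathbf N}\to\Lambda_\rho$. The $g_i$ are bi-Lipschitz, so two sequences that first differ at place $n$ have images with $|k|\geq C^{-n}$. As $\sum n2^{-n}<\infty$, the image of the uniform Bernoulli measure lies in $\mathcal M(\Lambda_\rho)$. By minimality, some translate of this measure charges the given open set. Restrict it to a compact subset of positive measure and normalise.
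\end{proof}

\begin{prop}\label{injective}
Let $\rho$ be non-elementary and let $f_1,\dots,f_s$ be maps on $\Lambda_\rho$, with $f_i$ being $t_i$-M\"obius. For real $a_i$, one has $\sum a_iJ_{f_i}=0$ if and only if $\sum a_ic_{f_i}=0$.
\end{prop}
\begin{proof}
One direction is \eqref{J}. For probability measures $\sigma_1,\sigma_2,\sigma_3\in\mathcal M(\Lambda_\rho)$, the antisymmetry of $\theta_f$ gives
\[
\big(J_f(\sigma_1-\sigma_3),\sigma_2-\sigma_3\big)=\iiint c_f\,d\sigma_1d\sigma_2d\sigma_3 .
\]
By Lemma \ref{thick}, the $\sigma_i$ can be concentrated near any three distinct points. The other direction follows by continuity.
\end{proof}

\subsection{Complete invariants}

Let $\rho$ be a non-elementary representation of $G$, with displacement $\ell$. By Proposition \ref{operator}, push-forward of measures defines an orthogonal representation $\pi_\ell$ of $G$ on $E(\Lambda_\rho)$. By Lemma \ref{boundary} with $t=1$, it depends only on $\ell$, up to a canonical isomorphism. For $\tau$ irreducible with displacement $t\ell$, put $J_\tau=J_{f_\tau}$. This operator commutes with $\pi_\ell$, because $c_\tau$ is invariant.

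\begin{lem}\label{class}
Let $c$ be a bounded, $G$-invariant, alternating cocycle on $\Lambda_\rho^3$ that is continuous on triples of distinct points. If its class in $\mathrm H^2_b(G,\R)$ vanishes, then $c=0$.
\end{lem}
\begin{proof}
We omit $\rho$ from the notation. Fix $\xi\in\Lambda_\rho$ and a bounded $q:G\to\R$ with
\[
c(\xi,g\xi,gh\xi)=q(g)+q(h)-q(gh).
\]
Let $w$ be hyperbolic with $w_\pm\neq\xi$. Taking $(g,h)=(w,w^j)$ and averaging over $j\geq1$ gives
\begin{equation}\label{q}
q(w)=c(\xi,w\xi,w_+)=c(w^{-1}\xi,\xi,w_+).
\end{equation}

Fix a hyperbolic $a$. For $i=1,2,3$, take distinct points $x_i=g_ia_+$ and distinct points $y_i=h_ia_-$ different from $\xi$. Put $\gamma_i=g_ia^nh_i^{-1}$, so that $\gamma_i\xi\to x_i$ as $n\to\infty$. For $i\neq j$, by \eqref{proj}, lifts of $w_{ij}=\gamma_i^{-1}\gamma_j$ multiplied by $e^{-2n\ell(a)}$ converge to a non-zero multiple of $B(\,\cdot\,,\hat y_j)\hat y_i$. This operator has non-zero trace. So $w_{ij}$ is eventually hyperbolic, with $(w_{ij})_+\to y_i$ and $w_{ij}\xi\to y_i$.

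Since $w_{ij}^{-1}=w_{ji}$, formula \eqref{q} gives $q(w_{ij})\to c(\xi,y_i,y_j)$. Passing to the limit in
\[
c(\gamma_1\xi,\gamma_2\xi,\gamma_3\xi)=q(w_{12})+q(w_{23})-q(w_{13})
\]
yields $c(x_1,x_2,x_3)=c(y_1,y_2,y_3)$. Exchanging $h_1$ and $h_2$ changes the sign of the right-hand side only. Hence $c(x_1,x_2,x_3)=0$, and such triples are dense.
\end{proof}

\begin{proof}[Proof of Theorem A]
Each of the three conditions is equivalent to $c_\tau=c_{\tau'}$. This follows from Corollary \ref{dictionary}, Proposition \ref{injective} and Lemma \ref{class}, respectively.

Let $V$ be the linear span of all the cocycles $c_\tau$, for all $t>0$. By Proposition \ref{injective}, $\dim V\leq r$. Evaluations at triples of distinct attracting points separate the elements of $V$, by density. So at most $r$ of these evaluations form a basis of $V^*$.
\end{proof}

\section{Subgroups of rank one groups}

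We now take the limit set to be the whole boundary of a real or complex hyperbolic space. In the complex case, rigidity comes from the measures of zero energy. In the real case, it comes from the irreducibility of $\pi_\ell$. On the circle both mechanisms fail. Throughout, $\sigma$ is the normalised round measure on the sphere $S$ under consideration.

\subsection{Rigidity for PU(1,$n$)}

Let $S$ be the unit sphere of $\C^n$, with $2\leq n<\infty$. Recall that $L^2(S)$ is the orthogonal sum of the spaces $H(p,q)$ of harmonic polynomials of bidegree $(p,q)$ \cite[12.2]{Rudin}. Let $\mathcal P$ be the uniformly closed space of continuous complex functions on $S$ that are orthogonal to $H(p,q)$ for all $p,q\geq1$. The harmonic extension $P[\varphi]$ of any $\varphi\in\mathcal P$ is pluriharmonic in the ball.

\begin{lem}\label{zeros}
If $\varphi\in\mathcal P$ has no zero on $S$, then $P[\varphi]$ has no zero in the ball.
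\end{lem}
\begin{proof}
Write $P[\varphi]=\re F_1+i\re F_2$ with $F_1,F_2$ holomorphic. Its zero set $Z$ is a compact subset of the open ball. Suppose that $Z\neq\emptyset$. Let $Z'\subset Z$ be the set where $\im F_2|_Z$ is maximal, and let $z_0\in Z'$ have maximal norm.

Since $n\geq2$, the level set of $F_1$ through $z_0$ is an analytic set of positive dimension at $z_0$. So it contains a non-constant holomorphic disc $\psi$ with $\psi(0)=z_0$. If $F_2\circ\psi$ is not constant, it takes the value $F_2(z_0)+i\epsilon$ for some $\epsilon>0$. This gives a point of $Z$ with larger $\im F_2$, a contradiction. If $F_2\circ\psi$ is constant, the disc lies in $Z'$ and $\|\psi\|$ has an interior maximum, again a contradiction.
\end{proof}

The next proof uses the argument of the Gleason--Kahane--\.Zelazko theorem \cite{KZ}.

\begin{lem}\label{powers}
If $h^j\in\mathcal P$ for every $j\geq1$, then $P[h]$ is holomorphic or anti-holomorphic.
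\end{lem}
\begin{proof}
Put $H=P[h]$. We have $e^{\lambda h}\in\mathcal P$ for all $\lambda\in\C$. For fixed $z$, the function $\lambda\mapsto P[e^{\lambda h}](z)$ is entire and of exponential type. It has no zero, by Lemma \ref{zeros}. By Hadamard's theorem it equals $e^{\lambda H(z)}$. Thus $H^2=P[h^2]$ is pluriharmonic, and
\[
0=\partial_i\bar\partial_j(H^2)=2\,\partial_iH\,\bar\partial_jH\qquad\text{for all }i,j.
\]
By real analyticity, either all the $\partial_iH$ vanish or all the $\bar\partial_jH$ do.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose first that $n<\infty$, and let $f:S\to\partial\Hy(N')$ be $t$-M\"obius. Take a real function $\varphi\in H(p,q)+H(q,p)$ with $p,q\geq1$, and put $\mu=\varphi\sigma\in\mathcal M_0(S)$. All the $m_j(\mu)$ vanish, so $\|\mu\|=0$. By Proposition \ref{operator}, $\|f_*\mu\|=0$. Lemma \ref{energy} now gives
\[
\int f(x)^{\otimes j}\varphi(x)\,d\sigma(x)=0\qquad(j\geq1).
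\]
Hence, for each $e\in N'$, all the powers of $h_e=\langle f(\cdot),e\rangle$ lie in $\mathcal P$. By Lemma \ref{powers}, $N'$ is the union of two subspaces: the vectors $e$ with $P[h_e]$ holomorphic, and those with $P[h_e]$ anti-holomorphic. One of them is therefore all of $N'$. Composing $f$ with an anti-holomorphic isometry if necessary, we may assume it is the first.

Let $H^2=\bigoplus_{p\geq0}H(p,0)$ and $H_0^2=\bigoplus_{p\geq1}H(p,0)$, and consider
\[
R(x,y)=\log k(fx,fy)-t\log k(x,y).
\]
This is the $L^2$-limit of the same expression with $k_r$ in place of $k$. Expanding in power series shows that $R\in H^2\otimes\overline{H^2}$. So
\[
R=R_1(x)+R_2(y)+R_0(x,y),\qquad R_0\in H_0^2\otimes\overline{H_0^2}.
\]
The function $R_0$ is orthogonal to $\overline{R_0}$ and to all functions of one variable. But $\re R=u(x)+u(y)$ by \eqref{mob}, so $R_0=0$.

Thus the antisymmetric function $\im R=\theta_f-t\theta$ has the form $b(x)-b(y)$ almost everywhere. It follows that $c_f=t\cart$ almost everywhere, and then everywhere by continuity. Since $\cart$ attains the value $\pi/2$ and $|c_f|\leq\pi/2$, we get $t\leq1$.

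If $n$ is infinite, apply this to all the finite-dimensional subspheres containing a fixed $\partial\Hy^2_\C$. The sign is the same for all of them.
\end{proof}

\begin{proof}[Proof of Theorem B.1]
By Theorem C and \eqref{power}, the cocycles $c_f$ are exactly $\pm t\cart$ when $t\leq1$, and there are none when $t>1$. Both cocycles are $\PU(1,n)$-invariant. Apply Corollary \ref{dictionary}.
\end{proof}

\subsection{Rigidity for PO(1,$n$)}

Let $S$ be the unit sphere of $\R^n$, with $n\geq3$, and let $\Gamma$ be as in Theorem B.2. By the Hopf--Tsuji--Sullivan theorem \cite{Sullivan}, the divergence of the series means that the geodesic flow on $\Gamma\backslash T^1\Hy^n_\R$ is conservative for the Liouville measure. In particular, $\Gamma$ is non-elementary and its limit set is $S$.

By the Funk--Hecke formula, the kernel $-\log k$ acts on spherical harmonics of degree $j\geq1$ by the scalar
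\[
\lambda_j=\frac{C_n}{j(j+1)\cdots(j+n-2)},\qquad C_n>0.
\]
The eigenvalues of $-\log k_r$ increase to these as $r\to1$. So $\|\mu\|^2=\sum\lambda_j\|\mu_j\|_{L^2}^2$ for $\mu\in\mathcal M_0(S)$, where the $\mu_j$ are the harmonic components of $\mu$. Consequently, polynomial densities are dense in $E(S)$. Moreover, each $w\in E(S)$ has a \emph{potential} $U_w=\sum\lambda_jw_j$ in the Sobolev space $H^{(n-1)/2}(S)\subset H^1(S)$. It satisfies $(w,\nu)=\int U_w\,d\nu$ for smooth $\nu$ of mass $0$.

For lattices, the next proposition is an instance of the restriction theorem of Cowling \& Steger \cite{CS}. The proof below, which covers infinite covolume, combines differentiability with recurrence in the manner of Mostow and Sullivan.

\begin{prop}\label{scalar}
Every bounded operator $A$ on $E(S)$ that commutes with $\Gamma$ is a real scalar.
\end{prop}
\begin{proof}
Let $W$ be the space of measures of mass $0$ whose densities are polynomials of degree at most some fixed integer $\geq2$. Let $W_1\subset W$ consist of those with linear densities. It suffices to show that $A$ is a scalar on each such $W$. Let $\mathcal V\subset H^1(S)$ be the finite-dimensional space spanned by the $U_{A\mu}$ and $U_{A^*\mu}$, for $\mu\in W$.

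\emph{Step 1: differentiability.} For $v\in H^1(S)$ put $T_\eta v(x)=v(\eta)+\langle\nabla v(\eta),x\rangle$ and
\[
e_v(\eta,r)=r^{n-2}\int_S\frac{|v-T_\eta v|(x)}{(r+|x-\eta|)^{2n-2}}\,d\sigma(x).
\]
For almost every $\eta$, the integral of $|v-T_\eta v|$ over the ball of radius $s$ around $\eta$ is $\epsilon(s)s^n$, where $\epsilon$ is bounded and tends to $0$ with $s$ \cite[6.1]{EG}. Splitting into dyadic annuli gives
\[
e_v(\eta,r)\leq C\sum_{i\geq0}2^{-i(n-2)}\epsilon(2^ir).
\]
As $n\geq3$, this tends to $0$ with $r$. For smooth $v$ this holds at every $\eta$. By Egorov's theorem, there is a set $F\subset S$ of positive measure on which, for every $v\in\mathcal V$, the convergence is uniform and $\nabla v$ is bounded.

Suppose that $\gamma0$ is within distance $R$ of the ray $[0,\eta)$, and put $r=e^{-d(0,\gamma0)}$. The density of $\gamma_*\sigma$ is a Poisson kernel, bounded by $C_R\,r^{n-1}(r+|x-\eta|)^{2-2n}$. So, uniformly for $\nu$ in a bounded subset of $W$,
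\begin{equation}\label{taylor}
\int v\,d\gamma_*\nu=\int\langle\nabla v(\eta),x\rangle\,d\gamma_*\nu(x)+O\big(r\,e_v(\eta,r)\big).
\end{equation}

\emph{Step 2: recurrence.} Let $\Omega_R$ be the set of unit tangent vectors based within distance $R$ of $0$ whose backward endpoint lies in $F$. The forward orbit of almost every vector of $\Omega_R$ meets translates $\gamma_i\Omega_R$ at times tending to infinity. Let $\eta$ be the forward endpoint of such a vector. Then:
\begin{itemize}
\item $r_i=e^{-d(0,\gamma_i0)}$ tends to $0$;
\item $\gamma_i0$ is within distance $2R$ of $[0,\eta)$;
\item $\gamma_i^{-1}0$ is within distance $2R$ of $[0,\xi_i)$, for some $\xi_i\in F$.
\end{itemize}
As $R$ is arbitrary, Fubini's theorem provides such a sequence for almost every $\eta\in S$. Fix one such $\eta$ at which $e_v(\eta,r)\to0$ for all $v\in\mathcal V$.

\emph{Step 3: locality.} Let $\mu\in W$ satisfy $\nabla U_\mu(\eta)=0$. We claim that $w=\nabla U_{A\mu}(\eta)$ vanishes too.

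Let $(\nu_i)$ be a bounded sequence in $W_1$. Let $\nu_i'\in W_1$ have potential $\langle\nabla U_{A^*\nu_i}(\xi_i),\cdot\,\rangle$. This sequence is also bounded. Using \eqref{taylor} first at $\xi_i$ and then at $\eta$, we get
\[
(A\mu,\gamma_i\nu_i)=(\gamma_i^{-1}\mu,A^*\nu_i)=(\gamma_i^{-1}\mu,\nu'_i)+o(r_i)=(\mu,\gamma_i\nu_i')+o(r_i)=o(r_i).
\]
Applying \eqref{taylor} to the left-hand side gives
\begin{equation}\label{small}
\int\langle w,x\rangle\,d(\gamma_i)_*\nu_i(x)=o(r_i).
\end{equation}

Write $\gamma_i=a_io_i$, where $o_i\in\mathrm O(n)$ and $a_i$ is the transvection of length $s_i=-\log r_i$ from $0$ towards a point $\zeta_i\in S$. Let $w_i$ be the projection of $w$ to $\zeta_i^\perp$. Since $\zeta_i\to\eta$ and $w\perp\eta$, we have $w_i\to w$. Choose $\nu_i$ so that $(o_i)_*\nu_i=\langle w_i,\cdot\,\rangle\sigma$. By symmetry, the component of $w$ along $\zeta_i$ does not contribute to the integral in \eqref{small}. So that integral equals
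\[
\int_S\frac{\langle w_i,x\rangle^2}{\cosh s_i+\langle x,\zeta_i\rangle\sinh s_i}\,d\sigma(x)\geq\frac{r_i|w_i|^2}{n}.
\]
Hence $w=0$.

\emph{Step 4: conclusion.} By Step 3, there is a field $\Sigma$ of endomorphisms of $T^*S$ such that $dU_{A\mu}=\Sigma\,dU_\mu$ almost everywhere, for all $\mu\in W$. Taking $\mu\in W_1$ shows that $\Sigma$ is square integrable. The form $\Sigma\,dp$ is closed for every polynomial $p$ of degree at most $2$. Using $p=x_a$ and $p=x_ax_b$, we obtain
\[
dx_a\wedge\Sigma\,dx_b+dx_b\wedge\Sigma\,dx_a=0 .
\]
So $\alpha\wedge\Sigma\alpha=0$ for every covector $\alpha$, and $\Sigma$ is multiplication by a function $\lambda$. Then $d\lambda\wedge dx_a=0$ for all $a$, in the sense of distributions. Since $\dim S\geq2$, the function $\lambda$ is constant, and $A=\lambda$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem B.2]
By Proposition \ref{scalar}, Theorem A applies with $r=0$. So $\mathcal R(\Gamma,t)$ has at most one element. For $t\leq1$, the restriction of \eqref{power} to $S$ has zero cocycle and provides one. For $t>1$, a $t$-M\"obius map would satisfy $|k(fx,fy)|^{1/2}\leq C|x-y|^t$. Subdividing arcs shows that it would be constant, which is impossible.
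\end{proof}

\subsection{Deformations for subgroups of PU(1,1)}

Identify $\Hy^1_\C$ with the upper half-plane. Its boundary points have lifts satisfying $|B(\tilde x,\tilde y)|=|x-y|$ and $B(\tilde x,\tilde\infty)=1$ for $x,y\in\R$. We will change the phase of the kernel $|x-y|^t$ without changing its modulus. The cocycles that we use are discrete analogues of those of Barge \& Ghys \cite{BG}.

Let $Z$ be a \emph{separated} subset of the half-plane: the hyperbolic distances between its points are bounded away from $0$. For $p\in Z$ write $h=\im p$ and $P_p(x)=h/|x-p|^2$. For a bounded $m:Z\to\R$ define
\[
\vartheta_p(x,y)=h\,(x-y)P_p(x)P_p(y),\qquad\vartheta=\vartheta_m=\sum_{p\in Z}m(p)\vartheta_p .
\]
Fix a smooth $\phi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
V_r(x)=\sum_{p\in Z}m(p)\,h^2P'_p(x)\,\phi(|x-p|/r).
\]
We write $D=x-y$, and subscripts $x,y$ denote partial derivatives. The derivatives of $\vartheta$ have no bound independent of $m$. The next lemma says that $V_1$ accounts for their unbounded part.

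\begin{lem}\label{estimates}
Let $0<\alpha<1$, and let $m$ be finitely supported with $|m|\leq1$. On the band $\frac12\leq|D|\leq2$, the four functions
\[
\vartheta,\qquad D\vartheta_x-V_1(x),\qquad D\vartheta_y-V_1(y),\qquad D^2\vartheta_{xy}-V_1(x)+V_1(y)
\]
have $C^\alpha$ norm at most $C$. Moreover,
\[
\|V_r-V_1\|_{C^1(\R)}\leq C(1+|\log r|+r^{-1}),\qquad \sum_{p\in Z}|\vartheta_p|\leq C\ \text{ on }\R^2 .
\]
The constant $C$ depends only on $\alpha$ and on the separation of $Z$.
\end{lem}
\begin{proof}
There are $O(2^i)$ points $p\in Z$ with $|x-p|\leq2\lambda$ and $2^{-i}\lambda\leq h\leq2^{1-i}\lambda$. Therefore
\begin{equation}\label{count}
\sum_{\lambda\leq|x-p|\leq2\lambda}(h/\lambda)^3\leq C\qquad(x\in\R,\ \lambda>0).
\end{equation}
We also have $P_p^{(j)}(x)=O(h|x-p|^{-2-j})$. The bound on $V_r-V_1$ follows, since only the points with $\min(r,1)\leq|x-p|\leq2\max(r,1)$ contribute to it.

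Write any of the four functions as $\sum m(p)F_p$, and put $\delta=\min(|x-p|,|y-p|)$. We claim that on the band
\begin{equation}\label{term}
|F_p|+\min(\delta,1)\,|\nabla F_p|\leq C(h/\delta)^3\min(\delta,\delta^{-1}).
\end{equation}
For $\delta\geq\frac18$, this follows from the bounds on $P_p^{(j)}$, as the terms from $V_1$ vanish for $\delta\geq2$. For $\delta<\frac18$, we may assume by symmetry that $\delta=|x-p|$. Writing $P=P_p$, we have
\begin{align*}
D(\vartheta_p)_x&=\vartheta_p+hD^2P'(x)P(y),\\
D(\vartheta_p)_y&=-\vartheta_p+hD^2P(x)P'(y),\\
D^2(\vartheta_p)_{xy}&=hD^2P(x)P'(y)+hP'(x)\big(D^3P'(y)-D^2P(y)\big).
\end{align*}
The terms without $P'(x)$ satisfy \eqref{term}, and so does the term from $V_1(y)$. Moreover,
\[
D^2P(y)=h(1+O(\delta)),\qquad D^3P'(y)=h(2+O(\delta)),
\]
where the $O(\delta)$ terms have bounded gradients. So each term with $P'(x)$ differs from $h^2P'(x)$ by a function satisfying \eqref{term}. This proves the claim.

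Sum \eqref{term} over dyadic ranges of $\delta$, using \eqref{count}. This bounds $\sum|F_p|$ on the band. Now take two points of the band at distance $\eta\leq\frac14$. Use the bound on $F_p$ when $\delta\leq2\eta$ at the first point, and the bound on $\nabla F_p$ otherwise. The values of $\sum m(p)F_p$ at the two points then differ by $O(\eta\log(1/\eta))$, which gives the $C^\alpha$ bound. Dilations preserve the separation of $Z$, so the bound on $\sum|\vartheta_p|$ extends from the band to $\R^2$.
\end{proof}

\begin{lem}\label{band}
Let $0<2s<\alpha<1$ and let $R\in C^\alpha(\R^2)$ be supported in $|D|\leq2$. For bounded, compactly supported $F_1,F_2$,
\[
\Big|\iint R(x,y)F_1(x)\overline{F_2(y)}\,dx\,dy\Big|\leq C\|R\|_{C^\alpha}\|F_1\|_{H^{-s}}\|F_2\|_{H^{-s}} .
\]
\end{lem}
\begin{proof}
With a partition of unity in $x$, write $R=\sum_{j\in\mathbf Z}R_j$, where $R_j$ is supported in a square of fixed size centred at $(j,j)$. Since $2s<\alpha$, we have $\|R_j\|_{H^{2s}(\R^2)}\leq C\|R\|_{C^\alpha}$. Let $\psi_j$ be the integer translates of a test function, chosen so that $\psi_j(x)\psi_j(y)=1$ on the $j$-th square.

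As $(1+\xi^2)^s(1+\eta^2)^s\leq(1+\xi^2+\eta^2)^{2s}$, Plancherel's theorem bounds the $j$-th integral by
\[
C\|R\|_{C^\alpha}\|\psi_jF_1\|_{H^{-s}}\|\psi_jF_2\|_{H^{-s}}.
\]
Finally, $\sum_j\|\psi_jF\|^2_{H^{-s}}\leq C\|F\|^2_{H^{-s}}$. This is dual to the boundedness of $(u_j)\mapsto\sum\psi_ju_j$ from $\ell^2(H^s)$ to $H^s$, which is clear for $s=0,1$ and follows in general by interpolation.
\end{proof}

Recall that a Hermitian kernel $\Psi$ vanishing on the diagonal is of \emph{negative type} if $\sum c_i\bar c_j\Psi(x_i,x_j)\leq0$ whenever $\sum c_i=0$.

\begin{prop}\label{negative}
Let $0<t<2$ and let $Z$ be separated. If $\sup|m|$ is small enough, then $|x-y|^te^{i\vartheta_m(x,y)}$ is a kernel of negative type on $\R$.
\end{prop}
\begin{proof}
Powers with exponent in $(0,1)$ preserve negative type \cite[Corollary 3.2.10]{BCR}, so we may assume that $1<t<2$. Pointwise limits also preserve it. So it suffices to treat $\Psi=|D|^te^{i\epsilon\vartheta}$, with $m$ finitely supported and $|m|\leq1$, for all $\epsilon>0$ below a bound independent of $m$.

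Now $\vartheta$ is smooth, the $V_r$ are bounded uniformly in $r$, and $\Psi_{xy}$ is locally integrable. This justifies the integrations below. For $M\in C_c^\infty(\R,\C)$,
\[
\iint\Psi\,M'(x)\overline{M'(y)}\,dx\,dy=\iint\Psi_{xy}\,M(x)\overline{M(y)}\,dx\,dy .
\]
Mollified combinations of Dirac masses with total mass $0$ have the form $M'$. Hence it suffices to show that $-\Psi_{xy}$ defines a non-negative form. A direct computation gives
\begin{equation}\label{second}
-\Psi_{xy}=|D|^{t-2}e^{i\epsilon\vartheta}\Big[(t+i\epsilon D\vartheta_x)(t-i\epsilon D\vartheta_y)-t-i\epsilon D^2\vartheta_{xy}\Big].
\end{equation}
We will compare this kernel with a positive one, using the identity
\begin{equation}\label{square}
b(X,Y):=(t+iX)(t-iY)-t-i(X-Y)=(t-1+iX)(t-1-iY)+t-1 .
\end{equation}

Choose $s$ and $\alpha$ with $t-1<2s<\alpha<1$. Let $\chi$ be the Bessel kernel whose Fourier transform is a positive multiple of $(1+\xi^2)^{-s}$ \cite[V.3]{Stein}:
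\[
\chi(x)=C_0\int_0^\infty e^{-v-x^2/4v}\,v^{s-3/2}\,dv .
\]
It is even and positive, and $|\chi(x)|+|x\chi'(x)|\leq C|x|^{2s-1}e^{-|x|/2}$. Since $t-1<2s$, we can choose $C_0$ so that $\int_0^\infty r^{t-2}\chi(D/r)\frac{dr}r=|D|^{t-2}$. Define
\begin{align*}
N_r(F)&=\iint\chi(D/r)F(x)\overline{F(y)}\,dx\,dy\ \geq0,\\
K(x,y)&=\int_0^\infty r^{t-2}\chi(D/r)\,b\big(\epsilon V_r(x),\epsilon V_r(y)\big)\frac{dr}r,\\
\mathcal N&=\int_0^\infty r^{t-2}\big(N_r(M)+N_r(\epsilon V_rM)\big)\frac{dr}r\ <\infty .
\end{align*}
By \eqref{square} and the triangle inequality for $N_r^{1/2}$,
\begin{equation}\label{lower}
\iint K\,M(x)\overline{M(y)}\,dx\,dy=\int_0^\infty r^{t-2}\Big(N_r\big((t-1+i\epsilon V_r)M\big)+(t-1)N_r(M)\Big)\frac{dr}r\geq c\,\mathcal N,
\end{equation}
where $c>0$ depends only on $t$.

Consider the band $\frac12\leq|D|\leq2$, and put $X=\epsilon V_1(x)$ and $Y=\epsilon V_1(y)$. There, both $-\Psi_{xy}$ and $K$ have the form
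\[
|D|^{t-2}b(X,Y)+\sum_{j,l\in\{0,1\}}X^jY^lR^{jl},\qquad\|R^{jl}\|_{C^\alpha}\leq C\epsilon .
\]
For $-\Psi_{xy}$, this follows from \eqref{second} and Lemma \ref{estimates}. For $K$, write $V_r=V_1+(V_r-V_1)$ and use the same lemma together with
\[
\int_0^\infty r^{t-1-2s}e^{-1/(4r)}(1+|\log r|+r^{-1})^2\,\frac{dr}r<\infty .
\]
The constants are unchanged when $Z$ is dilated. So, for every $\lambda>0$, on the band $\frac\lambda2\leq|D|\leq2\lambda$ we have
\[
-\Psi_{xy}-K=\lambda^{t-2}\sum_{j,l\in\{0,1\}}\big(\epsilon V_\lambda(x)\big)^j\big(\epsilon V_\lambda(y)\big)^l\,R^{jl}_\lambda(x/\lambda,y/\lambda),\qquad\|R_\lambda^{jl}\|_{C^\alpha}\leq C\epsilon .
\]

Take $\kappa\in C_c^\infty((\frac12,2))$ with $\int_0^\infty\kappa(|D|/\lambda)\frac{d\lambda}\lambda=1$. Multiply the last identity by $\kappa(|D|/\lambda)$ and apply Lemma \ref{band}, rescaled by $\lambda$, to the functions $M$ and $\epsilon V_\lambda M$. Since $N_1$ is a multiple of the squared $H^{-s}$ norm, integrating in $\lambda$ gives
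\[
\Big|\iint(-\Psi_{xy}-K)\,M(x)\overline{M(y)}\,dx\,dy\Big|\leq C\epsilon\,\mathcal N .
\]
Together with \eqref{lower}, this proves the proposition for $\epsilon\leq\min(1,c/C)$.
\end{proof}

Put $\vartheta_m(x,\infty)=\vartheta_m(\infty,x)=0$ and $c_m(x,y,z)=\vartheta_m(x,y)+\vartheta_m(y,z)+\vartheta_m(z,x)$.

\begin{lem}\label{cocycles}
The linear map $m\mapsto c_m$ is injective. If $Z$ and $m$ are invariant under $\Gamma<\PU(1,1)$, then so is $c_m$.
\end{lem}
\begin{proof}
Let $\varphi_p(x)=(x-p)/(x-\bar p)$, which maps the half-plane to the unit disc and $p$ to $0$. Let $\mathcal A(a,b,c)=\frac12\im(\bar ab+\bar bc+\bar ca)$ be the signed Euclidean area of a triangle. From $\varphi_p(x)-1=-2ih/(x-\bar p)$ we get $\mathcal A(\varphi_px,\varphi_py,1)=-2\vartheta_p(x,y)$. As $\mathcal A$ is a cocycle,
\[
c_m(x,y,z)=-\frac12\sum_{p\in Z}m(p)\,\mathcal A(\varphi_px,\varphi_py,\varphi_pz).
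\]
By Lemma \ref{estimates}, the series converges absolutely and boundedly. The maps $\varphi_{\gamma p}\circ\gamma$ and $\varphi_p$ differ by a rotation, which proves invariance.

For injectivity, pass to the disc model. There, up to a rotation,
\[
\varphi_p(x)=-p+(1-|p|^2)\sum_{j\geq0}\bar p^{\,j}x^{j+1}.
\]
Suppose that $c_m=0$, and integrate against $x^{j+1}\bar y^{\,l+1}$ over the three-torus. This gives
\[
\sum_{p\in Z}m(p)(1-|p|^2)^2p^j\bar p^{\,l}=0\qquad(j,l\geq0).
\]
By separation, $\sum m(p)(1-|p|^2)^2\delta_p$ is a finite measure on the closed disc. It vanishes by the Stone--Weierstrass theorem, so $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem B.3]
Let $0<t<2$ and suppose that $q'$ triples are given. Let $Z$ be a union of $q+q'$ distinct $\Gamma$-orbits. It is separated because $\Gamma$ is discrete. The invariant functions $m$ for which $c_m$ vanishes on the given triples form a vector space of dimension at least $q$. Take $m$ in a small ball of this space. Then $|\vartheta_m|<\pi/3$, and $\Psi=|D|^te^{i\vartheta_m}$ is of negative type by Proposition \ref{negative}.

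We apply the GNS construction of \cite[Theorem 2.1.6]{RS}. There are vectors $v_x$ in a Hilbert space $N$ with
\[
\langle v_x,v_y\rangle=\Psi(x,0)+\Psi(0,y)-\Psi(x,y).
\]
Take the orthogonal sum of $(N,-\langle\cdot,\cdot\rangle)$ and a plane spanned by isotropic vectors $\xi_1,\xi_2$ with $B(\xi_1,\xi_2)=1$. Put
\[
\tilde f(x)=\Psi(x,0)\xi_1+\xi_2+v_x,\qquad\tilde f(\infty)=\xi_1 .
\]
Then $B(\tilde fx,\tilde fy)=\Psi(x,y)$ and $B(\tilde fx,\tilde f\infty)=1$. So $\tilde f$ lifts a $t$-M\"obius map $f$ with $c_f=c_m$. By Lemma \ref{cocycles} and Corollary \ref{dictionary}, distinct $m$ give distinct elements of $\mathcal R(\Gamma,t)$.

For $t>2$ there is no $t$-M\"obius map, by subdivision of arcs as in the proof of Theorem B.2. For $t=2$, the identification of the circle with $\partial\Hy^2_\R$ is $2$-M\"obius and has zero cocycle. It remains to see that every $2$-M\"obius map $f$ has zero cocycle, which is a case of \cite{Bourdon}. Choose lifts with $B(\tilde fx,\tilde f\infty)=1$ such that $\Psi(x,y)=B(\tilde fx,\tilde fy)$ has modulus $D^2$. The form $B$ is non-positive on $\tilde f(\infty)^\perp$. For $x<y<z$, the triangle and Cauchy--Schwarz inequalities therefore give
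\[
4(x-y)^2(y-z)^2\leq|\Psi(x,z)-\Psi(x,y)-\Psi(y,z)|^2\leq4\re\Psi(x,y)\,\re\Psi(y,z).
\]
Hence $\Psi$ is real and $c_f=0$.
\end{proof}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}

\bibitem{BG} J. Barge and \'E. Ghys. Surfaces et cohomologie born\'ee. \emph{Invent. Math.} 92 (1988).

\bibitem{BCR} C. Berg, J. P. R. Christensen and P. Ressel. \emph{Harmonic analysis on semigroups}. Springer, 1984.

\bibitem{Bourdon} M. Bourdon. Sur le birapport au bord des CAT($-1$)-espaces. \emph{Publ. Math. IH\'ES} 83 (1996).

\bibitem{BI} M. Burger and A. Iozzi. Bounded K\"ahler class rigidity of actions on Hermitian symmetric spaces. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 37 (2004).

\bibitem{CS} M. Cowling and T. Steger. The irreducibility of restrictions of unitary representations to lattices. \emph{J. Reine Angew. Math.} 420 (1991).

\bibitem{DSU} T. Das, D. Simmons and M. Urba\'nski. \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}. Amer. Math. Soc., 2017.

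\bibitem{DS} B. Duchesne and C.-L. Simon. The variety of group actions on all algebraic real hyperbolic spaces. arXiv:2603.03863, 2026.

\bibitem{EG} L. C. Evans and R. F. Gariepy. \emph{Measure theory and fine properties of functions}. CRC Press, 1992.

\bibitem{FH} J. Faraut and K. Harzallah. Distances hilbertiennes invariantes sur un espace homog\`ene. \emph{Ann. Inst. Fourier} 24 (1974).

\bibitem{KZ} J.-P. Kahane and W. \.Zelazko. A characterization of maximal ideals in commutative Banach algebras. \emph{Studia Math.} 29 (1968).

\bibitem{Kim} I. Kim. Marked length rigidity of rank one symmetric spaces and their product. \emph{Topology} 40 (2001).

\bibitem{Monod} N. Monod. Notes on functions of hyperbolic type. \emph{Bull. Belg. Math. Soc. Simon Stevin} 27 (2020).

\bibitem{MP} N. Monod and P. Py. An exotic deformation of the hyperbolic space. \emph{Amer. J. Math.} 136 (2014).

\bibitem{Otal} J.-P. Otal. Sur la g\'eom\'etrie symplectique de l'espace des g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative. \emph{Rev. Mat. Iberoamericana} 8 (1992).

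\bibitem{Rudin} W. Rudin. \emph{Function theory in the unit ball of $\C^n$}. Springer, 1980.

\bibitem{RS} G. E. Ruiz Stolowicz. Kernel method for M\"obius transformations and hyperbolic representations of groups. arXiv:2607.14873, 2026.

\bibitem{Stein} E. M. Stein. \emph{Singular integrals and differentiability properties of functions}. Princeton Univ. Press, 1970.

\bibitem{Sullivan} D. Sullivan. On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions. In \emph{Riemann surfaces and related topics}, Ann. of Math. Stud. 97, 1981.

\bibitem{WY} Z. Wang and S. Yang. Boundary kernel rigidity and infinite-dimensional complex hyperbolic representations. arXiv:2609.23318, 2026.

\end{thebibliography}
\end{document}
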